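\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}
\newcommand\bX{\mathbb{X}}
\newcommand\bY{\mathbb{Y}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weighted solvability by duality]{A short proof of weighted solvability for the Poisson and heat equations in domains with Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Seo proved that the Poisson and heat equations are uniquely solvable in Sobolev spaces with superharmonic weights on every open set that admits the Hardy inequality. We give a short proof of this theorem, for all real orders of smoothness, with initial data and with coefficients measurable in time. The key estimate reduces to one triangle inequality, which is unchanged when the equation is replaced by its adjoint. Existence in every order then follows from a single application of the Hahn--Banach theorem. For general time-dependent coefficients, the argument also gives a larger explicit range of weights.
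\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\bR^d$ be a nonempty open set and let $\rho(x):=d(x,\partial\Omega)$. We study the zero Dirichlet problem for
\begin{align}
\Delta u-\lambda u&=f\quad\text{in }\Omega,\label{ell}\\
\partial_tu=Lu&+f\quad\text{in }(0,T)\times\Omega,\qquad u(0)=u_0.\label{par}
\end{align}
Here $\lambda\geq0$, $T\in(0,\infty]$, and $L=L(t)=\sum_{i,k}a^{ik}(t)D_{ik}$. The matrix $a(t)$ is symmetric and measurable in $t$, with eigenvalues in a fixed interval $[\nu_1,\nu_2]\subset(0,\infty)$. The only condition on $\Omega$ is the Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega w^2\rho^{-2}\dd x\leq \mathrm C_0\int_\Omega|\nabla w|^2\dd x\qquad\text{for all }w\in C_c^\infty(\Omega).
\end{equation}

\subsection{Historical remarks and aim of this paper}\

\smallskip\noindent\textbf{Remark on earlier results.}
Solvability in unweighted $L_p$-Sobolev spaces can fail for large $p$ even in Lipschitz domains \cite{JK}. Krylov \cite{Kr99} obtained a theory for all $p\in(1,\infty)$ in a half space, using powers of $\rho$ as weights. His spaces were defined on general domains by Lototsky \cite{Lo}, and Kim \cite{Kim} used them in bounded domains satisfying \eqref{hardy}. Seo \cite{S} found that each superharmonic Harnack function $\psi$ gives a solvability theorem with the weights $\psi^\sigma\rho^{-2}$, $1-p<\sigma<1$. The elliptic and parabolic theories were later presented separately in \cite{S2,S3}, in the same framework.

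The proof in \cite{S} has the following parts. An estimate of order zero is derived from three integral inequalities, with separate cases for the sign of $\sigma$. The weight is regularized, and higher derivatives are estimated by localization. For smooth data, solutions are constructed from classical solutions in an exhaustion of $\Omega$ by smooth domains, using the maximum principle. General data are reached by density theorems, general $L$ by the method of continuity, and negative orders by an induction that solves auxiliary equations at each step.

\smallskip\noindent\textbf{Approach of this paper.}
We keep the localization step and reprove it. The rest is replaced by two observations.

First, the form $\int(-LU)U^{p-1}\psi^\sigma\dd x$ is a difference of two squares in the variable $w=U^{p/2}\psi^{\sigma/2}$. The triangle inequality shows that the second square is at most a fixed fraction of the first when $1-p<\sigma<1$.

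Second, this fraction is the same for the dual weighted space. Hence the adjoint operator satisfies an \emph{a priori} estimate on test functions, in every order. The Hahn--Banach theorem turns that estimate into a solution, directly for the given $L$ and the given data, however rough they are.

As a result we need no boundary value problem in a smooth domain, no maximum principle, no method of continuity, and no separate existence argument for negative orders. We also need no smooth replacement of the weight, and no density theorem for the weighted spaces. The only result on partial differential equations that we quote is the unweighted estimate in $\bR^d$ (Proposition~\ref{whole}).

\smallskip\noindent\textbf{Remark on the sources of the method.}
Testing the equation with $u|u|^{p-2}\psi^\sigma$ and applying \eqref{hardy} to $|u|^{p/2}\psi^{\sigma/2}$ is the idea of \cite{S}. Lemma~\ref{higher} is Krylov's localization argument \cite{Kr99}, and corresponds to \cite[Lemmas 3.22 and 4.15]{S}. We also use Picone's identity (see \cite{AH}) and a smooth form of Kato's inequality \cite{Kato}. For $p=2$, the difference of squares is the identity behind Agmon's weighted estimates \cite{Ag}. Deducing existence in negative norms from an estimate for the adjoint is a classical device; see Lax \cite{Lax}. Related elliptic estimates of order zero, with weights made from positive solutions or supersolutions, appear in Davies and Hinz \cite{DH} and in Pinchover \cite{Pin}. The spaces in \cite{Pin} also come in dual pairs.

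\subsection{Summary of the main result}\label{summary}
As in \cite{S}, a measurable $m:\Omega\to(0,\infty)$ is a \emph{Harnack function} if
\[
\operatorname*{ess\,sup}_{B(x,\rho(x)/2)}m\leq \mathrm C_1(m)\operatorname*{ess\,inf}_{B(x,\rho(x)/2)}m\qquad\text{for all }x\in\Omega .
\]
On each compact set, such a function lies a.e.\ between two positive constants. The function $\rho$ is Harnack, and so are products and real powers of Harnack functions. \emph{Superharmonic} means $\Delta\psi\leq0$ in $\cD'(\Omega)$.

Fix a Whitney cover of $\Omega$ by balls $Q_j=B(x_j,r_j)$, $r_j=\rho(x_j)/10$, such that each $3Q_j$ meets at most $N(d)$ of the balls $3Q_i$. Fix also $\zeta_j\in C_c^\infty(Q_j)$ with
\[
\zeta_j\geq0,\qquad\sum_j\zeta_j=1\ \text{ in }\Omega,\qquad |D^\alpha\zeta_j|\leq N(d,\alpha)r_j^{-|\alpha|}.
\]
(Take for $x_j$ the centers of a maximal disjoint family of balls $B(x,\rho(x)/100)$. Then the balls $\frac12Q_j$ already cover $\Omega$.) Put $S_jf(y):=f(x_j+r_jy)$.

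\begin{defn}
Let $E$ be the Bessel potential space $H_p^\gamma=H_p^\gamma(\bR^d)$ or the Besov space $B_p^\gamma=B_{p,p}^\gamma(\bR^d)$. Let $m$ be a Harnack function and $m_j$ its average over $Q_j$. Then $E(m)$ is the space of all $f\in\cD'(\Omega)$ with
\[
\|f\|_{E(m)}^p:=\sum_jm_jr_j^d\,\|S_j(\zeta_jf)\|_E^p<\infty .
\]
\end{defn}

This is a Banach space, being isometric to a closed subspace of a weighted $\ell_p(E)$. Given $p$, $\sigma$ and $\psi$, we write $I=(0,T)$ and
\begin{gather*}
X^\gamma:=H_p^\gamma(\psi^\sigma\rho^{-2}),\qquad Y^\gamma:=H_p^\gamma(\psi^\sigma\rho^{2p-2}),\qquad Z^\gamma:=B_p^{\gamma+2-2/p}(\psi^\sigma),\\
\bX^\gamma:=L_p(I;X^\gamma),\qquad \bY^\gamma:=L_p(I;Y^\gamma).
\end{gather*}
Equation \eqref{ell} is understood in $\cD'(\Omega)$. Equation \eqref{par} means that
\begin{equation}\label{sol}
\la u(t),\phi\ra=\la u_0,\phi\ra+\int_0^t\la Lu+f,\phi\ra\dd t'
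\end{equation}
for all $\phi\in C_c^\infty(\Omega)$ and all finite $t\in[0,T]$.

\begin{thm}\label{main}
Let $p\in(1,\infty)$, $\gamma\in\bR$ and $\sigma\in(1-p,1)$. Assume \eqref{hardy}, and let $\psi$ be a superharmonic Harnack function on $\Omega$.
\begin{enumerate}
\item For each $\lambda\geq0$ and $f\in Y^\gamma$, exactly one $u\in X^{\gamma+2}$ solves \eqref{ell}, and
\[
\|u\|_{X^{\gamma+2}}+\|\lambda u\|_{Y^\gamma}\leq N\|f\|_{Y^\gamma}.
\]
\item Assume one of the following:
\begin{enumerate}
\item[(a)] $L(t)\psi\leq0$ in $\cD'(\Omega)$ for every $t\in I$ (this holds for $L=\Delta$);
\item[(b)] $|p+\sigma-2|+|\sigma|\sqrt{\nu_2/\nu_1}<p$;
\item[(c)] there is $\mathrm C_4>0$ such that, for all $t\in I$ and $v\in C_c^\infty(\Omega)$,
\[
\int_{\{v\neq0\}}|v|^{p-2}|\nabla v|^2\psi^\sigma\dd x\leq \mathrm C_4\int_\Omega(-L(t)v)\,v|v|^{p-2}\psi^\sigma\dd x .
\]
\end{enumerate}
Then for each $f\in\bY^\gamma$ and $u_0\in Z^\gamma$, exactly one $u\in\bX^{\gamma+2}$ solves \eqref{par}, and
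\[
\|u\|_{\bX^{\gamma+2}}+\|\partial_tu\|_{\bY^\gamma}\leq N\big(\|f\|_{\bY^\gamma}+\|u_0\|_{Z^\gamma}\big).
\]
\end{enumerate}
In (1), $N=N(d,p,\gamma,\sigma,\mathrm C_0,\mathrm C_1(\psi))$. In (2), $N$ depends also on $\nu_1,\nu_2$, and in case (c) on $\mathrm C_4$.
\end{thm}

\begin{remark}
Appendix~\ref{app} shows that our spaces are those of \cite{S}. Parts (1) and (2)(a), with $\gamma\in\bZ$, therefore give all three parts of the main result \cite[Theorem 1.5]{S}. Parts (1) and (2)(c) give its versions of real order, \cite[Theorems 3.18 and 4.12]{S}, where $\mu=-\sigma/p$. (In the estimate of the latter, the order of the Besov norm is to be read as $\gamma+2-2/p$.) Condition (c) is included only to cover that version.
\end{remark}

\begin{remark}
With $K=\sqrt{\nu_2/\nu_1}$, condition (b) reads
\[
-\frac{2}{\max\{K-1,\frac{K+1}{p-1}\}}<\sigma<\frac{2}{\max\{K+1,\frac{K-1}{p-1}\}} .
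\]
The explicit range in \cite[Proposition 4.2(1)]{S} has sums in place of these maxima. It is strictly smaller whenever $\nu_1<\nu_2$.
\end{remark}

\subsection{Plan for the paper and notation}
Section~\ref{key} contains the estimate of order zero, and Section~\ref{spaces} the higher order estimates. Theorem~\ref{main} is proved in Section~\ref{solv}. Appendix~\ref{app} only compares definitions of norms, and is not used in the proof.

\smallskip\noindent\textbf{Notation.}
\begin{itemize}
\item Functions are real valued. $A\lesssim B$ means $A\leq NB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants never depend on $j$, $\lambda$ or $T$.
\item The two equations are treated together, in the form $Pu=f$. For \eqref{par}, $P:=\partial_t-L$ and $P^*:=-\partial_t-L$. For \eqref{ell}, we change the sign of $f$ and put $P=P^*:=\lambda-\Delta$, $L:=\Delta$, $\nu_1=\nu_2=1$, so that (a) holds. In that case nothing depends on $t$, and \emph{time integrations, time derivatives and initial values are to be omitted}. In particular $\bX^\gamma=X^\gamma$ and $\bY^\gamma=Y^\gamma$.
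\item $\|g\|_{p,m}^p:=\int_I\int_\Omega|g|^pm\dd x\dd t$.
\item The pair \emph{conjugate} to $(p,\sigma)$ is $(q,\tau):=\big(\frac p{p-1},-\frac\sigma{p-1}\big)$. The spaces $\bX_*^\gamma$, $\bY_*^\gamma$ are defined like $\bX^\gamma$, $\bY^\gamma$, with $(q,\tau)$ in place of $(p,\sigma)$.
\end{itemize}

\section{Key estimates}\label{key}

In this section $\Omega$, $\psi$, $p$ and $\sigma$ are as in Theorem~\ref{main}.

\begin{defn}
Let $\cA$ be the set of all $U\geq0$ such that $U^c\in C_c^\infty(\Omega)$ for every $c>0$. The pair $(p,\sigma)$ is \emph{coercive}, with constant $\kappa>0$, if
\begin{equation}\label{coer}
\kappa\int_\Omega U^p\psi^\sigma\rho^{-2}\dd x\leq\int_\Omega(-L(t)U)\,U^{p-1}\psi^\sigma\dd x\qquad\text{for all }U\in\cA,\ t\in I.
\end{equation}
\end{defn}

\begin{lemma}\label{keylemma}
Put $K=1$ if (a) holds, and $K=\sqrt{\nu_2/\nu_1}$ if instead (b) holds. Then
\[
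\delta:=\frac{|p+\sigma-2|+K|\sigma|}{p}<1,
\]
and both $(p,\sigma)$ and $(q,\tau)$ are coercive with $\kappa=(1-\delta^2)\nu_1/\mathrm C_0$.
\end{lemma}

\begin{proof}
Put $s=\frac2p-1$ and $\beta=\frac\sigma p$, so that $\delta=|s-\beta|+K|\beta|$. In case (b), $\delta<1$ is the hypothesis. In case (a),
\[
\delta=\max\{|s|,|s-2\beta|\}=\max\Big\{\Big|\frac2p-1\Big|,\Big|\frac{2(1-\sigma)}p-1\Big|\Big\}<1,
\]
because $0<1-\sigma<p$. Passing to $(q,\tau)$ replaces $(s,\beta)$ by $(-s,-\beta)$ and does not change $\delta$. So it suffices to treat $(p,\sigma)$.

Fix $U\in\cA$ and $t\in I$, and let $a=a(t)$. Near $\supp U$, the mollifications of $\psi$ satisfy the same differential inequalities as $\psi$, lie between two positive constants, and converge to $\psi$ a.e. Since \eqref{coer} contains no derivative of $\psi$, we may assume that $\psi$ is smooth.

For a vector field $G$ write $\|G\|_a^2:=\int aG\cdot G\dd x$. For $w\in C_c^\infty(\Omega)$ put $A:=\nabla w-w\nabla\log\psi$. Integration by parts gives Picone's identity
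\begin{equation}\label{picone}
\int(-L\psi)\frac{w^2}\psi\dd x=\int a\nabla\psi\cdot\nabla\Big(\frac{w^2}{\psi}\Big)\dd x=\|\nabla w\|_a^2-\|A\|_a^2 .
\end{equation}
In case (a) the left side is nonnegative. In case (b) we use \eqref{picone} for $\Delta$, and then the bounds on the eigenvalues of $a$. In both cases
\begin{equation}\label{Abound}
\|A\|_a\leq K\|\nabla w\|_a .
\end{equation}

Now take $w=U^{p/2}\psi^{\sigma/2}$ and $V=U^{p-1}\psi^\sigma$. Both belong to $C_c^\infty(\Omega)$, and
\[
U=w^{1+s}\psi^{-\beta},\qquad V=w^{1-s}\psi^{\beta}.
\]
Put $G:=s\nabla w-\beta w\nabla\log\psi=(s-\beta)\nabla w+\beta A$. On $\{U>0\}$ we have
\[
\nabla U=\frac Uw(\nabla w+G),\qquad\nabla V=\frac Vw(\nabla w-G),\qquad UV=w^2 .
\]
On $\{U=0\}$ the fields $\nabla U$, $\nabla w$ and $G$ vanish. Since $a$ is symmetric,
\[
\int(-LU)V\dd x=\int a\nabla U\cdot\nabla V\dd x=\|\nabla w\|_a^2-\|G\|_a^2 .
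\]
By \eqref{Abound} and the triangle inequality, $\|G\|_a\leq\delta\|\nabla w\|_a$. The right side is therefore at least $(1-\delta^2)\nu_1\int|\nabla w|^2\dd x$, and \eqref{hardy} gives \eqref{coer}.
\end{proof}

Call a function on $[0,T)\times\Omega$ \emph{regular} if it is smooth in $x$, and it and all its $x$-derivatives are locally Lipschitz on $[0,T)\times\Omega$.

\begin{lemma}[Estimate of order zero]\label{zero}
Let $(p,\sigma)$ be coercive with constant $\kappa$. Let $u$ be regular, with $u(0)=0$, and let $u$ vanish for $x$ outside a compact subset of $\Omega$. Then
\[
\kappa\|u\|_{p,\psi^\sigma\rho^{-2}}\leq\|Pu\|_{p,\psi^\sigma\rho^{2p-2}} .
\]
\end{lemma}

\begin{proof}
For $\epsilon>0$ put $F(r)=|r|e^{-\epsilon/|r|}$ and $F(0)=0$. Every positive power of $F$ is smooth on $\bR$. For $r>0$,
\[
F'(r)=(1+\epsilon/r)e^{-\epsilon/r}\in[0,1],\qquad F''(r)=\epsilon^2r^{-3}e^{-\epsilon/r}\geq0 .
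\]
Thus $U:=F(u)$ belongs to $\cA$ for each $t$, and almost everywhere
\[
\partial_tU-LU=F'(u)(\partial_tu-Lu)-F''(u)\,a\nabla u\cdot\nabla u\leq F'(u)Pu\leq|Pu| .
\]
(For \eqref{ell} we used $\lambda uF'(u)\geq0$.) Multiply by $U^{p-1}\psi^\sigma$ and integrate over $(0,T')\times\Omega$, where $T'<T$. The time derivative contributes $\frac1p\int U(T')^p\psi^\sigma\dd x\geq0$. By \eqref{coer} and H\"older's inequality, the finite number $M:=\int_0^{T'}\!\int U^p\psi^\sigma\rho^{-2}\dd x\dd t$ satisfies
\[
\kappa M\leq\|Pu\|_{p,\psi^\sigma\rho^{2p-2}}\,M^{1-1/p}.
\]
Hence $\kappa M^{1/p}\leq\|Pu\|_{p,\psi^\sigma\rho^{2p-2}}$. Let $\epsilon\searrow0$ and $T'\nearrow T$, and use monotone convergence.
\end{proof}

The next lemma concerns only case (c). It is not needed for \cite[Theorem 1.5]{S}.

\begin{lemma}\label{casec}
If (c) holds, then $(p,\sigma)$ and $(q,\tau)$ are coercive with $\kappa=4(1-\sigma_+)^2/(p^2\mathrm C_0\mathrm C_4)$, where $\sigma_+=\max\{\sigma,0\}$.
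\end{lemma}

\begin{proof}
Let $\psi$ first be smooth, and define $w$ and $A$ from $U\in\cA$ as above. Then $\psi^{\sigma/2}\nabla U^{p/2}=(1-\frac\sigma2)\nabla w+\frac\sigma2A$. By \eqref{picone} for $\Delta$, the $L_2$-norm of this field is at least $(1-\sigma_+)\|\nabla w\|_{L_2}$. So \eqref{hardy} gives
\[
(1-\sigma_+)^2\int U^p\psi^\sigma\rho^{-2}\dd x\leq\mathrm C_0\int|\nabla U^{p/2}|^2\psi^\sigma\dd x .
\]
This inequality passes from the mollifications $\psi_l$ to a general $\psi$. Together with (c), it proves \eqref{coer}.

By \eqref{picone} for $\Delta$, we also have $\|w\nabla\log\psi_l\|_{L_2}\leq2\|\nabla w\|_{L_2}$ for each $w\in C_c^\infty(\Omega)$ and large $l$. Hence $\psi\in W^1_{2,\mathrm{loc}}(\Omega)$, and $\psi_l\to\psi$ in that space. Given $V\in\cA$, apply \eqref{coer} to $U_l=V^{q-1}\psi_l^\tau\in\cA$. As $U_l^{p-1}\psi^\sigma=V(\psi/\psi_l)^\sigma$, we obtain
\[
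\kappa\int V^q\psi_l^\tau(\psi/\psi_l)^\sigma\rho^{-2}\dd x\leq\int a\nabla U_l\cdot\nabla\big(V(\psi/\psi_l)^\sigma\big)\dd x .
\]
On $\supp V$ the functions $\psi_l$ lie between two positive constants and converge a.e. Thus $U_l\to V^{q-1}\psi^\tau$ and $V(\psi/\psi_l)^\sigma\to V$ in $W_2^1$. The right side tends to $\int(-LV)V^{q-1}\psi^\tau\dd x$, which proves \eqref{coer} for $(q,\tau)$.
\end{proof}

\section{Weighted Sobolev spaces and higher order estimates}\label{spaces}

Neither \eqref{hardy} nor superharmonicity is used in this section.

\subsection{Weighted Sobolev spaces}
Let $E=E^\gamma$ stand for $H_p^\gamma$ or $B_p^\gamma$. We use the following standard facts on $\bR^d$ \cite{Tr78,Tr83}.
\begin{itemize}
\item Multiplication by a smooth function is bounded on $E$, in terms of the suprema of finitely many of its derivatives. Translations are isometries, and dilations by factors in a compact subset of $(0,\infty)$ are uniformly bounded.
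\item $(1-\Delta)^{c/2}:E^\gamma\to E^{\gamma-c}$ is an isomorphism, $D_i:E^\gamma\to E^{\gamma-1}$ is bounded, and $E^\gamma\subset H_p^{\gamma'}\cap B_p^{\gamma'}$ for $\gamma'<\gamma$.
\item For $n\in\bN_0$, $H_p^n=W_p^n$ and $H_p^{-n}=(W_q^n)^*$.
\end{itemize}
The embeddings carry over to $E(m)$ directly from the definition. Fix $\eta\in C_c^\infty(B(0,3))$ with $\eta=1$ on $B(0,2)$.

\begin{lemma}\label{basic}
Let $m$ be a Harnack function and $n\in\bN_0$. The following hold with constants depending only on $d,p,\gamma,n,\mathrm C_1(m)$.
\begin{enumerate}
\item If $f=\sum_ig_i$ and $\supp g_i\subset3Q_i$, then
\[
\|f\|_{E(m)}^p\lesssim\sum_jm_jr_j^d\|\eta S_jf\|_E^p\lesssim\sum_im_ir_i^d\|S_ig_i\|_E^p .
\]
In particular, taking $g_i=\zeta_if$, the first two quantities are comparable.
\item $\|D_if\|_{E^{\gamma-1}(m\rho^p)}\lesssim\|f\|_{E^\gamma(m)}$.
\item $\|f\|_{H_p^n(m)}^p\simeq\sum_{|\alpha|\leq n}\int_\Omega|\rho^{|\alpha|}D^\alpha f|^pm\dd x$.
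\item $|\la f,\phi\ra|\lesssim\|f\|_{H_p^{-n}(m)}\|\phi\|_{H_q^n(m^{1-q})}$ for $\phi\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $3Q_j$ we have $\rho\simeq r_j$, and $m\simeq m_j$ a.e. The functions $S_j\zeta_j$ are supported in $B(0,1)$, and their derivatives are bounded uniformly in $j$.

(1) The first inequality follows from $S_j(\zeta_jf)=(S_j\zeta_j)\,\eta S_jf$. For the second, write $\eta S_jf=\sum_i\eta S_jg_i$. Only those $i$ with $3Q_i\cap3Q_j\neq\emptyset$ contribute. For them $r_i\simeq r_j$ and $m_i\simeq m_j$, and so $\|\eta S_jg_i\|_E\lesssim\|S_ig_i\|_E$. Each ball has at most $N(d)$ such neighbors, so we may sum over $j$.

(2) Use $S_j(\zeta_jD_if)=r_j^{-1}(S_j\zeta_j)D_i(\eta S_jf)$ and (1).

(3) We have $\|S_j(\zeta_jf)\|_{W_p^n}\lesssim\|S_jf\|_{W_p^n(B(0,1))}\leq\|\eta S_jf\|_{W_p^n}$. Change variables in the middle term, sum over $j$, and use (1).

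(4) Apply H\"older's inequality and (1) to $\la f,\phi\ra=\sum_jr_j^d\la S_j(\zeta_jf),\eta S_j\phi\ra$.
\end{proof}

By (2), the operator $L:\bX^{\gamma+2}\to\bY^\gamma$ is bounded.

\subsection{Higher order estimates}
We start from the classical estimate in the whole space.

\begin{prop}\label{whole}
If $v\in L_p(I;W_p^2(\bR^d))$ and $\partial_tv\in L_p(I\times\bR^d)$, then
\[
\|D^2v\|_{L_p(I\times\bR^d)}\leq N(d,p,\nu_1,\nu_2)\big(\|Pv\|_{L_p(I\times\bR^d)}+\|v(0)\|_{B_p^{2-2/p}}\big).
\]
\end{prop}

For $P=\lambda-\Delta$, this is Mikhlin's theorem for the multipliers $\xi_i\xi_k/(\lambda+|\xi|^2)$. For $P=\partial_t-L$ with $T=1$ and $v(0)=0$, it is contained in \cite[Theorem 2.1]{Kr07}. Parabolic dilation gives the same constant for every finite $T$, and hence for $T=\infty$. A nonzero $v(0)$ is removed by the trace theorem \cite[Sections 1.8.2 and 2.4.2]{Tr78}. That theorem gives $\bar v$ on $(0,\infty)\times\bR^d$ with $\bar v(0)=v(0)$, such that the $L_p$-norms of $\bar v$, $D^2\bar v$ and $\partial_t\bar v$ are at most $N\|v(0)\|_{B_p^{2-2/p}}$.

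\begin{lemma}[Higher order estimates]\label{higher}
Let $\psi$ be a Harnack function and $\sigma,\gamma,\gamma_0\in\bR$. Suppose that $u\in\bX^{\gamma_0}$ solves $Pu=f$, $u(0)=u_0$, where $f\in\bY^\gamma$ and $u_0\in Z^\gamma$. Then $u\in\bX^{\gamma+2}$ and
\[
\|u\|_{\bX^{\gamma+2}}\leq N\big(\|u\|_{\bX^{\gamma_0}}+\|f\|_{\bY^\gamma}+\|u_0\|_{Z^\gamma}\big),
\]
where $N=N(d,p,\sigma,\gamma,\gamma_0,\nu_1,\nu_2,\mathrm C_1(\psi))$.
\end{lemma}

\begin{proof}
It suffices to treat $\gamma_0=\gamma+1$. Indeed, choose $l\in\bN_0$ with $\gamma-l+1\leq\gamma_0$, and apply that case successively with $\gamma-l,\ldots,\gamma$ in place of $\gamma$.

\textbf{Step 1.} Suppose that $v\in L_p(I;H_p^{\gamma+1})$ solves $Pv=g$, $v(0)=v_0$ in $\bR^d$. We claim that
\begin{equation}\label{lift}
\|v\|_{L_p(I;H_p^{\gamma+2})}\lesssim\|v\|_{L_p(I;H_p^{\gamma+1})}+\|g\|_{L_p(I;H_p^\gamma)}+\|v_0\|_{B_p^{\gamma+2-2/p}} .
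\end{equation}
The smoothing operator $J_\epsilon=e^{\epsilon\Delta}(1-\Delta)^{\gamma/2}$ commutes with $P$. If the right side of \eqref{lift} is finite, Proposition~\ref{whole} applies to $J_\epsilon v$. It bounds $J_\epsilon v$ in $L_p(I;W_p^2)$ by that right side, uniformly in $\epsilon$. Letting $\epsilon\searrow0$ and using weak compactness proves the claim.

\textbf{Step 2.} Fix $j$ and put $\zeta=S_j\zeta_j$. The function $v(t)=S_j\big(\zeta_ju(r_j^2t)\big)$ solves an equation of the same type on $r_j^{-2}I\times\bR^d$, with $a(r_j^2t)$ in place of $a(t)$, or $r_j^2\lambda$ in place of $\lambda$. Its right side is
\[
g=r_j^2S_j(\zeta_jf)-2a\nabla\zeta\cdot\nabla(\eta S_ju)-(L\zeta)\,\eta S_ju,
\]
evaluated at time $r_j^2t$. Apply \eqref{lift} and return to the original time variable:
\begin{align*}
r_j^{-2}\int_I\|S_j(\zeta_ju)\|_{H_p^{\gamma+2}}^p\dd t\lesssim{}& r_j^{-2}\int_I\|\eta S_ju\|_{H_p^{\gamma+1}}^p\dd t\\
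&+r_j^{2p-2}\int_I\|S_j(\zeta_jf)\|_{H_p^\gamma}^p\dd t+\|S_j(\zeta_ju_0)\|_{B_p^{\gamma+2-2/p}}^p .
\end{align*}
(For \eqref{ell}, we have simply multiplied both sides by $r_j^{-2}$.) Multiply by $(\psi^\sigma)_jr_j^d$, sum over $j$, and use Lemma~\ref{basic}(1).
\end{proof}

\section{Solvability of the Poisson and parabolic equations}\label{solv}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{keylemma}, or Lemma~\ref{casec} in case (c), both $(p,\sigma)$ and $(q,\tau)$ are coercive. Let $n$ be the least nonnegative integer with $n\geq-\gamma$.

\textbf{Step 1. \emph{A priori} estimate for the adjoint.}
We claim that
\begin{equation}\label{adj}
\|\phi\|_{\bX_*^{n+2}}+\|\phi(0)\|_{H_q^n(\psi^\tau)}\lesssim\|P^*\phi\|_{\bY_*^n}\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\Omega).
\end{equation}
Choose $T'<T$ such that $\phi=0$ for $t\geq T'$. The substitution $t\mapsto T'-t$ turns $P^*$ into an operator of the form $P$ on $(0,T')$, and turns $\phi$ into a function with zero initial value. It preserves \eqref{coer}, which is a condition at each fixed time. So Lemmas~\ref{zero} and \ref{higher}, applied with $(q,\tau)$, bound the first term of \eqref{adj}.

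Since $\partial_t\phi=-P^*\phi-L\phi$, they also bound $\|\partial_t\phi\|_{\bY_*^n}$. For $|\alpha|\leq n$,
\[
|D^\alpha\phi(0,x)|^q\leq q\int_I|D^\alpha\phi|^{q-1}|D^\alpha\partial_t\phi|\dd t .
\]
Multiply by $\rho^{|\alpha|q}\psi^\tau$ and integrate over $\Omega$. H\"older's inequality and Lemma~\ref{basic}(3) give
\[
\|\phi(0)\|_{H_q^n(\psi^\tau)}^q\lesssim\|\phi\|_{\bX_*^n}^{q-1}\|\partial_t\phi\|_{\bY_*^n},
\]
and \eqref{adj} follows.

\textbf{Step 2. Existence of solutions.}
Put $M=\|f\|_{\bY^\gamma}+\|u_0\|_{Z^\gamma}$ and
\[
\Lambda(\phi):=\int_I\la f,\phi\ra\dd t+\la u_0,\phi(0)\ra .
\]
By the choice of $n$, we have $Y^\gamma\subset Y^{-n}$ and $Z^\gamma\subset H_p^{-n}(\psi^\sigma)$. Moreover $(\psi^\sigma\rho^{2p-2})^{1-q}=\psi^\tau\rho^{-2}$ and $(\psi^\sigma)^{1-q}=\psi^\tau$. Thus Lemma~\ref{basic}(3), (4) and \eqref{adj} yield
\[
|\Lambda(\phi)|\lesssim M\|P^*\phi\|_{\bY_*^n}\simeq M\sum_{|\alpha|\leq n}\|D^\alpha P^*\phi\|_{q,\psi^\tau\rho^{2q-2+|\alpha|q}} .
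\]
So $(D^\alpha P^*\phi)_{|\alpha|\leq n}\mapsto\Lambda(\phi)$ is a well defined bounded functional on a subspace of a finite product of weighted $L_q$-spaces. Note that
\[
(\psi^\tau\rho^{2q-2+|\alpha|q})^{1-p}=\psi^\sigma\rho^{-2-|\alpha|p}.
\]
By the Hahn--Banach and Riesz theorems, there are functions $g_\alpha$ with
\[
\Lambda(\phi)=\sum_{|\alpha|\leq n}\int_I\int_\Omega g_\alpha\,D^\alpha P^*\phi\dd x\dd t,\qquad\|g_\alpha\|_{p,\psi^\sigma\rho^{-2-|\alpha|p}}\lesssim M .
\]
Put $u=\sum_\alpha(-1)^{|\alpha|}D^\alpha g_\alpha$. By Lemma~\ref{basic}(2) and (3),
\begin{equation}\label{weak}
\|u\|_{\bX^{-n}}\lesssim M,\qquad\text{and}\qquad\int_I\la u,P^*\phi\ra\dd t=\Lambda(\phi)\quad\text{for all }\phi .
\end{equation}

For \eqref{ell}, the identity in \eqref{weak} says that $Pu=f$. For \eqref{par}, test it with products of a function of $t$ and a function of $x$. This gives \eqref{sol} for each $\phi\in C_c^\infty(\Omega)$ and a.e.\ $t$. The right side of \eqref{sol} defines a distribution for every $t$, and $C_c^\infty(\Omega)$ is separable. Hence \eqref{sol} holds for all $t$ once $u$ is changed on a null set of times.

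Lemma~\ref{higher} with $\gamma_0=-n$ now gives $\|u\|_{\bX^{\gamma+2}}\lesssim M$. The bounds for $\lambda u$ and $\partial_tu$ follow from the equation, since $L:\bX^{\gamma+2}\to\bY^\gamma$ is bounded.

\textbf{Step 3. Uniqueness of solutions.}
Let $u\in\bX^{\gamma+2}$ solve $Pu=0$, $u(0)=0$. By Lemma~\ref{higher}, $u\in\bX^l$ for every $l$. Sobolev embedding and the formula $u(t)=\int_0^tLu\dd t'$ show that $u$ is smooth in $x$, with all $x$-derivatives locally bounded on $[0,T)\times\Omega$. The same formula then shows that $u$ is regular. (For \eqref{ell}, Sobolev embedding alone suffices.)

Put $\chi_l=\sum_{j\leq l}\zeta_j\in C_c^\infty(\Omega)$. Then $|D^\alpha\chi_l|\lesssim\rho^{-|\alpha|}$ uniformly in $l$, and on each compact set $\chi_l=1$ for large $l$. Therefore
\[
|P(\chi_lu)|=|2a\nabla\chi_l\cdot\nabla u+uL\chi_l|\lesssim\rho^{-1}|\nabla u|+\rho^{-2}|u|,
\]
and the left side tends to zero pointwise. The right side has finite $\|\cdot\|_{p,\psi^\sigma\rho^{2p-2}}$-norm, because $u\in\bX^1$. By Lemma~\ref{zero} and dominated convergence,
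\[
\kappa\|\chi_lu\|_{p,\psi^\sigma\rho^{-2}}\leq\|P(\chi_lu)\|_{p,\psi^\sigma\rho^{2p-2}}\to0 .
\]
Thus $u=0$.
\end{proof}

\appendix

\section{Equivalent norms}\label{app}

Two families of norms are used in \cite{S}. We check that both agree with those of Subsection~\ref{summary}.

\subsection{Sobolev and Slobodeckij norms}
Let $m$ be a Harnack function and $n\in\bN_0$. Define $\|f\|_{W^n(m)}^p$ as the right side of Lemma~\ref{basic}(3). For $0<s<1$ put
\begin{gather*}
\|f\|_{W^{n+s}(m)}^p:=\|f\|_{W^n(m)}^p+\iint_{|x-y|\leq\rho(x)/2}R(x,y)\dd y\dd x,\\
R(x,y):=\frac{|D^nf(x)-D^nf(y)|^p}{|x-y|^{d+sp}}\rho(x)^{(n+s)p}m(x),\qquad x\in\Omega .
\end{gather*}
For $n\geq1$ and $0\leq s<1$ put
\[
\|f\|_{W^{s-n}(m)}:=\inf\Big\{\sum_{|\alpha|\leq n}\|\rho^{-|\alpha|}f_\alpha\|_{W^s(m)}:f=\sum_{|\alpha|\leq n}D^\alpha f_\alpha\Big\}.
\]
The space $W^\gamma_{p,\theta}(\Omega,\psi^\sigma)$ in \cite[Theorem 1.5]{S} is $W^\gamma(\psi^\sigma\rho^\theta)$.

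\begin{prop}
$W^\gamma(m)=H_p^\gamma(m)$ for $\gamma\in\bZ$, and $W^\gamma(m)=B_p^\gamma(m)$ for $\gamma\notin\bZ$. The norms are equivalent, with constants depending only on $d,p,\gamma,\mathrm C_1(m)$.
\end{prop}

This also identifies the spaces of initial data. Indeed, $2-2/p$ is an integer only if $p=2$, and $B_2^\gamma=H_2^\gamma$.

\begin{proof}
The case $\gamma\in\bN_0$ is Lemma~\ref{basic}(3).

\textbf{Step 1.} Let $\gamma=n+s$ with $n\in\bN_0$ and $0<s<1$. Then $B_p^\gamma$ is the Slobodeckij space $W_p^\gamma(\bR^d)$ \cite[Section 2.5.7]{Tr83}, so
\[
\|S_j(\zeta_jf)\|_{B_p^\gamma}\lesssim\|S_jf\|_{W_p^\gamma(B(0,2))}\lesssim\|\eta S_jf\|_{B_p^\gamma}.
\]
By Lemma~\ref{basic}(1) and a change of variables,
\[
\|f\|_{B_p^\gamma(m)}^p\simeq\|f\|_{W^n(m)}^p+\sum_j\iint_{2Q_j\times2Q_j}R\dd y\dd x .
\]
The sets $2Q_j\times2Q_j$ have bounded overlap, lie in $\{|x-y|\leq\rho(x)/2\}$, and cover $\{|x-y|<\rho(x)/11\}$. Where $\rho(x)/11\leq|x-y|\leq\rho(x)/2$, we have $|x-y|\simeq\rho(x)\simeq\rho(y)$, and $m(x)\simeq m(y)$ a.e. So the integral of $R$ over that region is at most $N\int|\rho^nD^nf|^pm\dd x$. This proves the equivalence.

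\textbf{Step 2.} Let $\gamma=s-n$ with $n\geq1$ and $0\leq s<1$. Take $E=H_p$ if $s=0$, and $E=B_p$ otherwise. Bounded Lipschitz functions are multipliers of $E^s$, and $(S_j\rho/r_j)^{\pm1}$ are uniformly bounded and Lipschitz on $B(0,3)$. Hence
\[
\|\rho^{-|\alpha|}g\|_{W^s(m)}\simeq\|g\|_{E^s(m\rho^{-|\alpha|p})},
\]
and Lemma~\ref{basic}(2) gives $\|f\|_{E^\gamma(m)}\lesssim\|f\|_{W^\gamma(m)}$.

For the converse, iterate the identity $g=(1-\Delta)^{-1}g-\sum_iD_i\big(D_i(1-\Delta)^{-1}g\big)$ to write
\[
S_j(\zeta_jf)=\sum_{|\alpha|\leq n}D^\alpha h_{j\alpha},\qquad\|h_{j\alpha}\|_{E^s}\lesssim\|S_j(\zeta_jf)\|_{E^\gamma}.
\]
Multiplying by $\eta$ and using Leibniz's rule, we may assume that $\supp h_{j\alpha}\subset B(0,3)$. Then $f_\alpha:=\sum_jr_j^{|\alpha|}S_j^{-1}h_{j\alpha}$ satisfy $f=\sum D^\alpha f_\alpha$. By Lemma~\ref{basic}(1), $\|f_\alpha\|_{E^s(m\rho^{-|\alpha|p})}\lesssim\|f\|_{E^\gamma(m)}$.
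\end{proof}

\subsection{Norms defined by layers}
Let $\{\xi_n\}_{n\in\bZ}$ be a smooth partition of unity on $\Omega$ such that $\rho\simeq e^n$ on $\supp\xi_n$ and $|D^\alpha\xi_n|\lesssim e^{-n|\alpha|}$. Let $\Phi>0$ be smooth, with $|D^\alpha\Phi|\lesssim\rho^{-|\alpha|}\Phi$ for each $\alpha$. Then $\Phi$ is a Harnack function, because $|\nabla\log\Phi|\lesssim1/\rho$.

\begin{prop}
For $E=H_p^\gamma$ or $B_p^\gamma$, and $\theta\in\bR$,
\[
\sum_{n\in\bZ}e^{n\theta}\|(\xi_n\Phi f)(e^n\cdot)\|_E^p\simeq\|f\|_{E(\Phi^p\rho^{\theta-d})}^p .
\]
The constants depend only on $d,p,\gamma,\theta$ and the above bounds for $\xi_n$ and $\Phi$.
\end{prop}

In \cite{S}, the left side with $\Phi=\Psi^{-\mu}$ defines $\Psi^\mu H^\gamma_{p,\theta}(\Omega)$ and $\Psi^\mu B^\gamma_{p,\theta}(\Omega)$, where $\Psi\simeq\psi$ is a regularization of $\psi$. Thus, for $\sigma=-\mu p$,
\[
X^\gamma=\Psi^\mu H^\gamma_{p,d-2}(\Omega),\qquad Y^\gamma=\Psi^\mu H^\gamma_{p,d+2p-2}(\Omega),\qquad Z^\gamma=\Psi^\mu B^{\gamma+2-2/p}_{p,d}(\Omega).
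\]

\begin{proof}
Let $\{\chi_j\}$ be smooth functions on $\bR^d$ whose derivatives are bounded uniformly in $j$ and whose supports have bounded overlap. Then the mutually adjoint maps
\[
E\ni g\mapsto(\chi_jg)_j\in\ell_p(E),\qquad\ell_p(E)\ni(g_j)_j\mapsto\sum_j\chi_jg_j\in E
\]
are bounded. For $E=W_p^l$ this is Leibniz's rule, and for $E=H_p^{-l}$ it follows by duality. The remaining cases follow by complex and real interpolation \cite[Sections 1.18.1 and 2.4.2]{Tr78}.

Let $J_n=\{j:3Q_j\cap\supp\xi_n\neq\emptyset\}$, so that $r_j\simeq e^n$ for $j\in J_n$. Apply the first map with the family $\zeta_j(e^n\cdot)$, and the second with the family $(S_j^{-1}\eta)(e^n\cdot)$, $j\in J_n$. Their composition fixes $(\xi_n\Phi f)(e^n\cdot)$, so
\[
\|(\xi_n\Phi f)(e^n\cdot)\|_E^p\simeq\sum_{j\in J_n}\|S_j(\zeta_j\xi_n\Phi f)\|_E^p .
\]
Each $j$ belongs to boundedly many $J_n$, and $\sum_n\xi_n=1$. The functions $S_j\xi_n$ and $(S_j\Phi/\Phi(x_j))^{\pm1}$ have uniformly bounded derivatives on $B(0,3)$. Therefore
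\[
\sum_{n:\,j\in J_n}e^{n\theta}\|S_j(\zeta_j\xi_n\Phi f)\|_E^p\simeq r_j^\theta\,\Phi(x_j)^p\|S_j(\zeta_jf)\|_E^p .
\]
Summing over $j$ finishes the proof.
\end{proof}

\end{document}
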